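# Near-quantum-limit discrimination of on-off keyed coherent signals via a feedback-free linear receiver with an optimal entangled local oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract:** We construct a receiver for on-off keyed coherent signals from one fixed interferometer, photon counters and an entangled local oscillator. As the number of ports grows, its error converges to the exact minimum over all photon-number-conserving receivers with the same local oscillator energy, including those with feedback or nonlinear optics. With $\bar n$ local oscillator photons, the error exceeds the Helstrom limit by an amount of order $1/\bar n^2$ at every signal power. Any such receiver fed by laser light, Dolinar's included, has an excess of order at least $1/\bar n$. The results are theoretical and concern ideal components.

## 1. Introduction

Weak laser pulses cannot be told apart with certainty, because their quantum states overlap. For on-off keying (OOK), direct photon counting gives the shot-noise limit of the error probability. The lowest error of any measurement is the quantum limit derived by Helstrom [1]. Receiver design asks how closely this limit can be approached, and with what resources.

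Kennedy's receiver [2] uses a displacement and a photon counter. Dolinar [3] reached the quantum limit by changing the displacement in real time according to the counts, which requires detectors and electronics much faster than the pulse. The optimal displacement receiver [4,5] needs no feedback, and Tsujino *et al.* [6] combined it with a transition edge sensor to beat the OOK shot-noise limit. Its error stays above the quantum limit even with perfect components, by a factor approaching two for strong signals. Adding a squeezer narrows the gap without closing it [4]. Other feedback-free proposals reach or approach the limit by sending the signal through a non-Gaussian unitary [7–9] or coupling it to an atom [10].

Less is known when the signal meets only linear optics and the auxiliary light is nonclassical. No finite scheme of this kind is exactly optimal [11]. Chabaud *et al.* [12] showed that an interferometer fed with many copies of a state approximates the projection onto that state. Their optical scheme is formulated for single photons, but its symmetry test also applies to copies of a Helstrom measurement vector, so convergence to the quantum limit can be deduced from it. Sajjad *et al.* [13] studied such product ancillas for vacuum–one-photon qubits and announced schemes with entangled ones. Separately, photon-number conservation limits every receiver whose phase reference has finite energy [14,15]. To our knowledge, no linear receiver was known to reach that limit at arbitrary signal power and reference energy.

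In this paper, we show that a fixed interferometer reaches it. Given any photon-number distribution for the local oscillator (LO), we construct an LO state and a decision rule whose error is within $O(1/M)$ of the optimum, where $M$ is the number of ports. The excess over the quantum limit then falls as the inverse square of the LO energy, and this rate is optimal. It is a quadratic improvement on both the copy-based scheme and the Dolinar receiver with a finite laser supply. We also prove that a fixed linear receiver with a classical LO stays a finite distance from the quantum limit, however many ports and photons it uses.

## 2. Passive receivers and their error limit

In this section we define the receivers to be compared and derive the bound that they all obey. The signal is $|0\rangle$ ("off") or $|\alpha\rangle$ ("on") with equal probabilities, and $\alpha>0$. Put

$$\mu=\alpha^2,\qquad s=e^{-\mu/2},\qquad t=\sqrt{1-s^2}.$$

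The shot-noise limit and the quantum limit [1] are

$$p_e^{SNL}=\frac{s^2}{2},\qquad p_e^{QL}=\frac{1-t}{2}. \tag{1}$$

An ideal displacement and squeezer followed by on-off detection [4] give

$$p_e=\frac12\left[1-\sqrt{c(2-c)}\left(e^{-c\beta^2}-e^{-c(\alpha+\beta)^2}\right)\right], \tag{2}$$

to be minimized over the displacement $\beta$ and the squeezing parameter $0<c<2$. The optimal displacement receiver of [6] has $c=1$.

We separate the vacuum component of the signal by writing

$$|\alpha\rangle=s|0\rangle+t\sum_{n\ge1}\sqrt{f_n}\,|n\rangle,\qquad f_n=\frac{e^{-\mu}\mu^n}{t^2\,n!}.$$

The distribution $f$ has mean $m=\mu/t^2$, which satisfies $\max(\mu,1+\mu/2)\le m\le1+\mu$. Its variance is $m(1+\mu)-m^2\le m$.

By the LO we mean all auxiliary light supplied to the receiver, in any number of modes and in any state independent of the transmitted bit. Let $u_N$ be the probability that it contains $N$ photons in total, and let $\bar n=\sum_N Nu_N$. We distinguish two classes of receivers.

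- A **passive receiver** performs any measurement on signal and LO whose operators commute with the total photon number. This covers beam splitters, Kerr media, photon counters and arbitrary feedback. Dolinar's receiver is passive when the laser light used for its displacements is counted in the LO.
- A **static receiver** sends the signal into one port of a fixed $M$-port interferometer and the LO into the other ports. It counts the photons at every output and decides from the count pattern. Every static receiver is passive.

Define

$$v_N=\sum_{n=1}^N f_nu_{N-n},\qquad F_N=t\sqrt{(u_N+v_N)^2-s^2(u_N-v_N)^2},$$

$$P(u)=\frac12-\frac14\sum_{N\ge0}F_N. \tag{3}$$

The following bound is an instance of the standard decomposition into photon-number sectors [14,15]. We derive it because the construction needs its remainder term.

**Proposition 1.** *Every passive receiver with LO distribution $u$ has $p_e\ge P(u)$.*

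*Proof.* A mixed LO can be purified with a register that carries no photons, so we take it to be pure. Write the joint input for "off" as $\sum_N\sqrt{u_N}\,g_N$, where $g_N$ is a unit vector with $N$ photons and an empty signal mode. Let $\hat a$ be the annihilation operator of the signal mode. In the sector with $N$ photons in total, the two inputs are

$$\psi_0=\sqrt{u_N}\,g_N,\qquad \psi_1=s\sqrt{u_N}\,g_N+t\sqrt{v_N}\,r_N,$$

where

$$\sqrt{v_N}\,r_N=\sum_{n=1}^N\sqrt{f_nu_{N-n}}\;\frac{\hat a^{\dagger n}}{\sqrt{n!}}\,g_{N-n}. \tag{4}$$

The terms in Eq. (4) have different nonzero signal photon numbers. Hence $r_N$ is a unit vector orthogonal to $g_N$. In the basis $(g_N,r_N)$,

$$|\psi_1\rangle\langle\psi_1|-|\psi_0\rangle\langle\psi_0|=\begin{pmatrix}-t^2u_N&st\sqrt{u_Nv_N}\\ st\sqrt{u_Nv_N}&t^2v_N\end{pmatrix}.$$

This matrix has eigenvalues $\lambda_+\ge0$ and $-\lambda_-\le0$, with $\lambda_++\lambda_-=F_N$ and $\lambda_+-\lambda_-=t^2(v_N-u_N)$. Sectors with $F_N=0$ are unoccupied and can be ignored. In the others the eigenvectors are

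$$\omega_+=\sqrt{a_N}\,g_N+\sqrt{1-a_N}\,r_N,\qquad \omega_-=\sqrt{1-a_N}\,g_N-\sqrt{a_N}\,r_N, \tag{5}$$

where $a_N=\frac12[1-t^2(u_N+v_N)/F_N]$.

Let $\hat\Pi_N$ be the measurement operator for the decision "off" in this sector. The sector contributes $(u_N-\lambda_-)/2+\varepsilon_N$ to the error, where

$$\varepsilon_N=\frac12\left[\lambda_+\langle\omega_+|\hat\Pi_N|\omega_+\rangle+\lambda_-\langle\omega_-|1-\hat\Pi_N|\omega_-\rangle\right]. \tag{6}$$

Summing over $N$ and using $\sum u_N=\sum v_N=1$ gives

$$p_e=P(u)+\sum_N\varepsilon_N,\qquad 0\le\varepsilon_N\le F_N/2. \tag{7}$$

This proves the bound. ∎

## 3. Entangled light as a local oscillator

To make $\varepsilon_N$ small with a static receiver, we need $\omega_+$ and $\omega_-$ to produce almost disjoint sets of count patterns. The key observation is that $r_N$ depends only on $g_0,\dots,g_{N-1}$, while $a_N$ depends only on $u$. We can therefore build the LO one sector at a time, choosing each $g_N$ to interfere correctly with a vector $r_N$ that is already fixed.

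Take any interferometer that spreads the signal evenly, for example the Fourier interferometer. In terms of its output modes, $\hat a=M^{-1/2}\sum_{j=1}^M\hat d_j$. Let $\hat P_0$ project onto the states with an empty signal mode. Every count pattern $\mathbf n$ with $N$ photons satisfies

$$\langle\mathbf n|1-\hat P_0|\mathbf n\rangle\le\langle\mathbf n|\hat a^\dagger\hat a|\mathbf n\rangle=\frac NM. \tag{8}$$

Two kinds of sector are immediate. If $u_N=0$, we always decide "on". If $v_N=0<u_N$, we choose any $g_N$ and always decide "off". In both cases $\varepsilon_N=0$, and this covers $N=0$.

In every other sector $0<a_N<1/2$. We drop the index $N$ from $a$, $r$, $g$ and $\hat\Pi$. Let $B$ be the set of $N$-photon patterns on which we decide "off", and let $\hat\Pi$ project onto them. Suppose that $b=\|\hat\Pi r\|^2$ lies strictly between 0 and 1, and put

$$y=\frac{(b-\hat\Pi)\,r}{\sqrt{b(1-b)}},\qquad \ell=\|(1-\hat P_0)y\|^2,\qquad \sigma=\sqrt{b(1-a)}-\sqrt{a(1-b)}. \tag{9}$$

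The vector $y$ has unit norm and is orthogonal to $r$. We would like to take $g=y$, but the LO cannot occupy the signal mode. The quantity $\ell$ measures how far $y$ violates this requirement.

**Lemma.** *Choose $g=\hat P_0y/\|\hat P_0y\|$, or any allowed $g$ if $\hat P_0y=0$. Then $\varepsilon_N\le\frac32F_N(\sigma^2+\ell)$. If $\ell=0$, then $\varepsilon_N=\frac12F_N\sigma^2$.*

*Proof.* Equation (9) gives

$$\hat\Pi y=-\sqrt{\frac{1-b}{b}}\;\hat\Pi r,\qquad (1-\hat\Pi)y=\sqrt{\frac{b}{1-b}}\;(1-\hat\Pi)r.$$

Consequently

$$\big\|\hat\Pi(\sqrt a\,y+\sqrt{1-a}\,r)\big\|=\big\|(1-\hat\Pi)(\sqrt{1-a}\,y-\sqrt a\,r)\big\|=|\sigma|.$$

If $\ell=0$, then $g=y$ and Eq. (6) gives the stated equality. In general, $\|g-y\|^2=2-2\sqrt{1-\ell}\le2\ell$. By Eq. (5), both $\|\hat\Pi\omega_+\|$ and $\|(1-\hat\Pi)\omega_-\|$ are then at most $|\sigma|+\sqrt{2\ell}$. The square of this number is at most $3(\sigma^2+\ell)$, and Eq. (6) completes the proof. ∎

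It remains to find a set $B$ that makes both $\sigma$ and $\ell$ small.

**Theorem 1.** *Let $u$ be any distribution with finite mean $\bar n$, and let $M\ge2$. There is a static $M$-port receiver whose LO has distribution $u$ and whose error satisfies*

$$P(u)\le p_e\le P(u)+\frac{2t(2\bar n+m)}{M}. \tag{10}$$

*Proof.* We choose $g_N$ and $B$ in order of increasing $N$ so that $\varepsilon_N\le2F_N\kappa$, where $\kappa=N/M$. If $\kappa>1/4$, any choice works by Eq. (7). So assume $\kappa\le1/4$ and $u_Nv_N>0$.

Put each $N$-photon pattern $\mathbf n$ in $B$ independently with probability $a$, and let $\xi_{\mathbf n}$ be the indicator of this event. Define

$$W=\|(1-\hat P_0)(a-\hat\Pi)r\|^2=\Big\|\sum_{\mathbf n}(a-\xi_{\mathbf n})\langle\mathbf n|r\rangle\,(1-\hat P_0)|\mathbf n\rangle\Big\|^2.$$

The variables $a-\xi_{\mathbf n}$ are independent, with mean zero and variance $a(1-a)$. The cross terms therefore vanish on average, and Eq. (8) gives

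$$\mathbb E\,W\le a(1-a)\kappa. \tag{11}$$

Next, $(a-\hat\Pi)r=(a-b)r+\sqrt{b(1-b)}\,y$, where $\hat P_0r=0$ and $\langle r|y\rangle=0$. Hence

$$W=(a-b)^2+b(1-b)\,\ell, \tag{12}$$

with the last term absent when $b$ is 0 or 1. Since $\mathbb E\,b=a$, Eqs. (11) and (12) imply

$$\mathbb E\,[b(1-b)]=a(1-a)-\mathbb E\,(a-b)^2\ge a(1-a)(1-\kappa).$$

Comparing with Eq. (11), we see that some set $B$ satisfies $(1-\kappa)W\le\kappa\,b(1-b)$. Fix this set. It has $0<b<1$, because otherwise the right side would vanish while $W=(a-b)^2>0$.

Rationalizing $\sigma$ gives

$$\sigma^2=\frac{(a-b)^2}{\big(\sqrt{b(1-a)}+\sqrt{a(1-b)}\big)^2}\le\frac{(a-b)^2}{b(1-b)}.$$

The inequality holds because $b(1-a)+a(1-b)$ is a weighted average of $b$ and $1-b$, both of which are at least $b(1-b)$. Together with Eq. (12), this yields

$$\sigma^2+\ell\le\frac{W}{b(1-b)}\le\frac{\kappa}{1-\kappa}\le\frac{4\kappa}{3}.$$

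The Lemma now gives $\varepsilon_N\le2F_N\kappa$.

Each $g_N$ is a unit vector with an empty signal mode. Thus $\sum_N\sqrt{u_N}\,g_N$ defines a state of the $M-1$ LO ports with distribution exactly $u$. Finally, $F_N\le t(u_N+v_N)$ and $v$ has mean $\bar n+m$, so $\sum_NNF_N\le t(2\bar n+m)$. Equation (7) gives Eq. (10). ∎

Randomness enters only in the design. The resulting receiver has a fixed pure LO and a deterministic decision rule.

With more ports, the decision rule can be made an explicit checksum. Suppose that $u_N=0$ for $N>L$. Take $M=Q^L$ with $Q\ge2$, and label the detectors by strings of $L$ digits modulo $Q$. In a sector with $u_Nv_N>0$, let $j_N$ be the integer in $\{1,\dots,Q-1\}$ nearest to $Qa_N$, and use the following rule.

> When $N$ photons are detected, add the $N$th digits of their detector labels modulo $Q$. Decide "off" if the result is less than $j_N$.

**Proposition 2.** *With this rule and the LO given by Eqs. (4) and (9), $p_e\le P(u)+t/Q$. If every $Qa_N$ is an integer, then $p_e=P(u)$.*

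*Proof.* Represent an $N$-photon state by a symmetric function of $N$ detector labels. Up to constants, $\hat a$ sums the function over one label. Likewise $\hat a^\dagger$ adds a label on which the function does not depend, and symmetrizes.

Assume inductively that each $g_k$ with $k<N$ depends only on the first $k$ digits of its labels. By Eq. (4), $r_N$ depends only on the first $N-1$ digits. As the $N$th digit of any one label runs through its $Q$ values, the checksum takes each value once. Therefore $b=j_N/Q$ and $\hat ay=0$. So $\ell=0$, and $g_N=y$ depends only on the first $N$ digits. In a sector with $v_N=0<u_N$, we continue the induction by taking $g_N$ proportional to $\exp(2\pi i\,\mathrm{checksum}/Q)$.

Since $\sigma^2\le|a_N-b|\le1/Q$ and $\sum_NF_N\le2t$, the Lemma gives $\sum_N\varepsilon_N\le t/Q$. If $b=a_N$ in all these sectors, the sum vanishes. ∎

## 4. Results

By Proposition 1 and Theorem 1, static receivers and general passive receivers with at most $\bar n$ LO photons on average have the same infimum of error,

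$$p_e^{opt}(\bar n)=\inf\Big\{P(u):\ \sum_NNu_N\le\bar n\Big\}. \tag{13}$$

We now give a family of LOs with a closed-form error bound and show that it has the optimal dependence on energy. For an integer $K\ge0$, let

$$u^{(K)}=\sum_{k=0}^Kw_k\,f^{*k},\qquad w_k=\frac{2}{K+2}\sin^2\frac{(k+1)\pi}{K+2}, \tag{14}$$

where $f^{*k}$ is the $k$-fold convolution of $f$ and $f^{*0}$ is concentrated at zero. The sine weights are those known from phase estimation [16]. The mean of $u^{(K)}$ is $Km/2$.

**Theorem 2.** *For every $\alpha>0$,*

$$P(u^{(K)})\le p_e^{(K)}:=\frac12\left[1-\sqrt{\left(1-e^{-\alpha^2}\right)\left(1-e^{-\alpha^2}\sin^2\frac{\pi}{K+2}\right)}\,\right]. \tag{15}$$

*For every $\alpha>0$ and $\bar n\ge0$,*

$$\frac{t}{2e^2}\left(\frac{m}{\bar n+m}\right)^2\le\frac{p_e^{opt}(\bar n)}{p_e^{QL}}-1\le\pi^2t\left(\frac{m}{2\bar n+m}\right)^2. \tag{16}$$

*Proof.* For $u=u^{(K)}$ we have $v=\sum_{k=1}^{K+1}w_{k-1}f^{*k}$. The Cauchy–Schwarz inequality in each sector gives

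$$C:=\sum_N\sqrt{u_Nv_N}\ge\sum_{k=1}^K\sqrt{w_kw_{k-1}}=\cos\frac{\pi}{K+2}.$$

The number $F_N/t$ is the length of the plane vector $\big(t(u_N+v_N),\,2s\sqrt{u_Nv_N}\big)$. The triangle inequality therefore gives $\sum_NF_N\ge2t\sqrt{t^2+s^2C^2}$, which proves Eq. (15).

By convexity, $1-\sqrt{1-s^2x}\le(1-t)x$ for $0\le x\le1$. Hence

$$p_e^{(K)}\le p_e^{QL}\left(1+t\sin^2\frac{\pi}{K+2}\right). \tag{17}$$

Taking $K=\lfloor2\bar n/m\rfloor$ gives the upper bound in Eq. (16).

For the lower bound, let $u$ be arbitrary. We apply $1-\sqrt{1-x}\ge x/2$ in Eq. (3), then $p_e^{QL}\le s^2/2$, and then the Cauchy–Schwarz inequality. For any real sequence $\phi_N$ that makes the last denominator finite and nonzero, this gives

$$\frac{P(u)}{p_e^{QL}}-1\ge\frac t4\sum_N\frac{(u_N-v_N)^2}{u_N+v_N}\ge\frac t4\,\frac{\left[\sum_N(u_N-v_N)\phi_N\right]^2}{\sum_N(u_N+v_N)\phi_N^2}. \tag{18}$$

Take $\phi_N=(1-\delta)^N-\frac12$ with $\delta=1/(\bar n+m)$. The last denominator is then at most $1/2$. Since $v=f*u$, Jensen's inequality and $1-e^{-x}\ge xe^{-x/2}$ give

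$$\sum_N(u_N-v_N)\phi_N=\frac{1-e^{-\mu\delta}}{t^2}\sum_Nu_N(1-\delta)^N\ge m\delta\,e^{-\mu\delta/2}(1-\delta)^{\bar n}.$$

We have $\mu/2\le m-1$, and both $\delta$ and $-\ln(1-\delta)$ are at most $1/(\bar n+m-1)$. The right side is therefore at least $m\delta/e$. Substitution in Eq. (18) completes the proof. ∎

Equation (15) equals the shot-noise limit at $K=0$ and tends to the quantum limit as $K\to\infty$. By Eq. (17), the ratio to the quantum limit converges uniformly in the signal power. According to Eq. (10), $M\ge2m(K+1)^3/p_e^{QL}$ ports suffice to keep the relative excess of order $1/K^2$.

Table 1 compares the receivers at $\alpha^2=0.6$, the signal power used to illustrate the optimal displacement receiver in [6]. About two LO photons suffice to beat that receiver with its infinitely bright LO. About four suffice to beat the version with a squeezer.

| Receiver | Mean LO photon number | Error probability |
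|---|---|---|
| Direct detection | 0 | 0.274 |
| Optimal displacement [4–6] | unlimited | 0.199 |
| Optimal displacement and squeezing [4] | unlimited | 0.181 |
| This work, $K=3$ | 2.0 | 0.198 |
| This work, $K=6$ | 4.0 | 0.178 |
| This work, $K=30$ | 19.9 | 0.165 |
| Quantum limit | – | 0.164 |

Table 1: Rounded values of Eqs. (1), (2) and (15) at $\alpha^2=0.6$ for ideal components. The entries for this work are the upper bounds $p_e^{(K)}$, which apply as $M\to\infty$.

The same inequality limits the earlier schemes. If the LO photon number has mean $\bar n$ and variance $V$, the choice $\phi_N=N-\bar n-m/2$ in Eq. (18) gives

$$\frac{p_e}{p_e^{QL}}-1\ge\frac{t\,m^2}{2(4V+2m+m^2)}, \tag{19}$$

a bound of the type found by Ozawa [17]. A multimode coherent LO has $V=\bar n$. By linearity of the error in the LO state and Jensen's inequality, Eq. (19) with $V$ replaced by $\bar n$ also holds for mixtures of coherent states. Every passive receiver fed by laser light therefore has an excess of order at least $1/\bar n$, whatever feedback it uses.

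The copy-based scheme obeys the same restriction. Any superposition of $|0\rangle$ and $|\alpha\rangle$ has $\langle n^2\rangle=(1+\mu)\langle n\rangle$, so a product of such states has $V\le(1+\mu)\bar n$. That scheme does have a better guarantee in the number of ports. Its test accepts with probability $1/M+(1-1/M)|\text{overlap}|^2$ [12], which gives the error $p_e^{QL}+t/(2M)$.

Without feedback, a classical LO cannot close the gap at all.

**Theorem 3.** *Fix $\alpha>0$. The infimum of the error over all static receivers whose LO is a mixture of coherent states, with no restriction on $M$ or $\bar n$, is strictly larger than $p_e^{QL}$.*

*Proof.* By linearity it suffices to consider coherent LOs. The counts are then independent Poisson variables, with means $I_j$ for "off" and $I_j'$ for "on", where $\sum_j(\sqrt{I_j}-\sqrt{I'_j})^2\le\mu$. Denote the two count distributions by $q_0$ and $q_1$. They satisfy

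$$Z:=\sum_{\mathbf n}\sqrt{q_0q_1}=\exp\Big[-\frac12\sum_j\Big(\sqrt{I_j}-\sqrt{I'_j}\Big)^2\Big]\ge s.$$

Under the distribution $\sqrt{q_0q_1}/Z$ the counts are again independent Poisson variables. The variable $X=\frac12\ln(q_1/q_0)$ is affine in the counts, so its law is infinitely divisible. Define $x_0>0$ by $\cosh x_0=1/s$, so that $p_e^{QL}=se^{-x_0}/2$. With expectations taken under this distribution,

$$\mathbb E\,e^{\pm X}\le\frac1Z\le\cosh x_0,\qquad p_e\ge\frac12\sum_{\mathbf n}\min(q_0,q_1)\ge\frac s2\,\mathbb E\,e^{-|X|}. \tag{20}$$

Suppose that $p_e\to p_e^{QL}$ along a sequence of receivers. The identity

$$\cosh(|X|-x_0)=e^{-x_0}\cosh X+e^{-|X|}\sinh x_0$$

and Eq. (20) give $\limsup\mathbb E\cosh(|X|-x_0)\le1$. Hence $|X|\to x_0$ in probability, and along a subsequence $X$ converges in distribution to a law on $\{\pm x_0\}$.

A limit of infinitely divisible laws is infinitely divisible, and an infinitely divisible law with bounded support is a point mass [18]. Fatou's lemma and the first inequality in Eq. (20) then give $e^{x_0}\le\cosh x_0$, which is false. ∎

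For weak signals there is a small explicit receiver whose excess also falls quadratically in the number of ports. It is a Hadamard version of the teleportation measurement of Knill, Laflamme and Milburn [19], with tapered weights in the spirit of Franson *et al.* [20].

Take a Hadamard interferometer with $M$ a power of two. Label its ports $0,\dots,M-1$ in binary, write $\oplus$ for bitwise addition, and send the signal into port 0. For $0\le N<M$, let $g_N$ have one photon in each input port $N\oplus j$ with $0\le j<N$. The LO is $\sum_N\sqrt{w_N}\,g_N$, with the weights of Eq. (14) for $K=M-1$.

For $1\le N<M$, put $\gamma_N=N\oplus(N-1)$. The permutation $x\mapsto x\oplus\gamma_N$ of the input ports exchanges $\hat a^\dagger g_{N-1}$ and $g_N$. It is diagonal in the output counts $n_k$, with eigenvalue $(-1)^{\sum_kn_k\,\gamma_N\cdot k}$, where the dot is the bitwise inner product. We decide "on" when this eigenvalue is $+1$ or when $N\ge M$, and "off" otherwise.

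Let $\hat S$ be $+1$ for the decision "on" and $-1$ for "off". Then $p_e=\frac12-\frac14(\langle\hat S\rangle_\alpha-\langle\hat S\rangle_0)$, and $\langle g_N|\hat S\hat a^\dagger|g_{N-1}\rangle=1$. Expanding in $\alpha$ gives

$$p_e=\frac12-\frac\alpha2\sum_{N=1}^{M-1}\sqrt{w_Nw_{N-1}}+O(\alpha^2)=\frac12-\frac\alpha2\cos\frac{\pi}{M+1}+O(\alpha^2). \tag{21}$$

At the quantum limit the coefficient of $\alpha/2$ is 1. Equation (2) gives $\sqrt{2/e}\approx0.858$ without squeezing and $\sqrt{64/(27e)}\approx0.934$ with it. Eight ports and an average of 3.5 LO photons give $\cos(\pi/9)\approx0.940$.

Finally, suppose that all detectors have efficiency $\eta$. Uniform loss commutes with the interferometer, so we design the receiver for the amplitude $\sqrt\eta\,\alpha$ and regard the remaining loss as acting on the LO state $G$. Let $n_2=(\sum_NN^2u_N)^{1/2}$. The component in which no photon is lost, $\eta^{\hat N/2}G$, differs from $G$ by at most $(1-\eta)n_2$ in norm. The other components have total probability at most $(1-\eta)\bar n$. The error thus exceeds its design value by at most $3(1-\eta)n_2$, plus the probability of a dark count. This guarantee is useful only near unit efficiency, and we claim no advantage at the 70% efficiency of [6].

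## 5. Summary

We have shown that a fixed interferometer with photon counters and an entangled LO discriminates OOK signals as well as any passive receiver with the same LO energy, up to a term that vanishes with the number of ports. The excess over the quantum limit is of order $1/\bar n^2$, and no passive receiver has a better rate. With laser light as the LO, the excess is of order at least $1/\bar n$ with feedback and stays finite for static receivers. After a fixed displacement, the construction also applies to binary phase-shift keyed signals $|\pm\alpha\rangle$ with $\mu=4\alpha^2$, although the light used for that displacement is then not included in $\bar n$.

The nonclassical resource is confined to a state that is independent of the transmitted bit and can be prepared before the signal arrives. The detectors need not respond within the pulse, which suits transition edge sensors. We have not given an efficient preparation of the LO, and the number of ports that we can guarantee grows exponentially with the signal power at fixed relative accuracy. These two questions and tolerance to loss remain open. The eight-port receiver of Eq. (21) is the natural first case for an experiment.
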